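\documentclass{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newdefinition{rmk}{Remark}
\newproof{pf}{Proof}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{The regularized 3D Boussinesq equations with no diffusion: the threshold for global regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic 3D Boussinesq equations with dissipation $(-\Delta)^\beta$, $0<\beta\le\frac54$, and no thermal diffusion. The transport velocity is produced by a linear smoothing operator of order $\alpha$, that is, one gaining $2\alpha$ derivatives. We prove that smooth solutions are global for every such operator if and only if $\alpha+\beta\ge\frac54$. Below this line we construct an operator, independent of time, for which an open set of smooth data blows up with no external force. On the line we weaken the dissipation and the smoothing by slowly varying factors with product $g$, and we let the operator depend on time. Global regularity then holds for every operator if and only if $\int_1^\infty\frac{dr}{rg(r)}=\infty$.
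\end{abstract}
\maketitle

\section{Introduction}
On the three-dimensional torus we consider the system
\begin{equation}\label{sys}
\begin{cases}
\partial_t v+(u\cdot\nabla)v+\nu\mathcal Dv+\nabla p=\theta e_3\\
\partial_t\theta+u\cdot\nabla\theta=0\\
u=Kv,\qquad \nabla\cdot u=\nabla\cdot v=0
\end{cases}
\qquad \mathcal D=\frac{\Lambda^{2\beta}}{g_1(\Lambda)},
\end{equation}
for a velocity $v$, a pressure $p$ and a temperature $\theta$. Here $\nu>0$, $\Lambda=(-\Delta)^{1/2}$, and $K$ is a linear operator which gains $2\alpha$ derivatives up to a factor $g_2(\Lambda)$. The functions $g_1,g_2\ge1$ vary slowly, and we put $g=g_1g_2$. The standard Leray regularization is $K=\Lambda^{-2\alpha}$ or $K=(1+\Lambda^{2\alpha})^{-1}$, with $g=1$.

When $\theta=0$ and $K$ is the identity, global regularity for $\beta\ge\frac54$ goes back to Lions \cite{Lions}. Olson and Titi \cite{OT} proposed to share the regularization between $K$ and $\mathcal D$. Tao \cite{Tao09} showed that $\mathcal D$ may be weakened by a logarithm. Barbato, Morandin and Romito \cite{BMR} proved his conjecture on the admissible loss: for $\theta=0$, $g_2=1$, a Fourier multiplier $K$ and $\alpha+\beta=\frac54$, it is enough that
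\begin{equation}\label{osg}
\int_1^\infty\frac{dr}{r\,g(r)}=\infty .
\end{equation}

With the temperature, Ye \cite{Ye15} treated $\alpha=0$, $\beta=\frac54$. Bessaih and Ferrario \cite{BF} proved global well posedness for the standard regularization when $\alpha+\beta=\frac54$ and $\frac12<\beta<\frac54$. Later Ye \cite{Ye20} removed the restriction on $\beta$ and allowed a logarithmic loss. To our knowledge, \eqref{osg} was not known to suffice in the presence of $\theta$.

In the negative direction, Tao \cite{Tao16} obtained blow-up for an averaged Navier--Stokes equation, and Coiculescu \cite{Co} extended this to every $\beta<\frac54$. Averaging keeps the energy identity but destroys the transport form $(u\cdot\nabla)v+\nabla p$. The inviscid models of \cite{TaoL} keep instead the transport of vorticity. For the Navier--Stokes equations themselves, OpenAI recently obtained blow-up with a smooth force; see \cite{LR}, which also reports an announcement of unforced blow-up by Alp\"oge and Buckmaster. These results concern $\alpha=0$, $\beta=1$. We know of no earlier blow-up result for equations of the form \eqref{sys} near the line $\alpha+\beta=\frac54$.

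Our goal is to decide exactly when the order of the smoothing guarantees regularity. Let $\mathcal K(\alpha,g_2)$ be the class of all smoothing operators of order $\alpha$ with loss $g_2$, possibly depending on time (Definition \ref{defK}).

\begin{thm}\label{T1}
Let $0<\beta\le\frac54$ and $\alpha+\beta=\frac54$.
\begin{itemize}
\item[(i)] If \eqref{osg} holds, then for every $K\in\mathcal K(\alpha,g_2)$ and all smooth $v_0,\theta_0$, system \eqref{sys} has a unique global smooth solution.
\item[(ii)] If \eqref{osg} fails, there are $K\in\mathcal K(\alpha,g_2)$ and a smooth $v_0$ such that the solution with $\theta_0=0$ blows up in finite time.
\end{itemize}
\end{thm}

The operator in (ii) depends on time. A fixed power of the logarithm is enough to remove this dependence and to make the blow-up stable.

\begin{thm}\label{T2}
Let $0<\beta<\frac54$, $\alpha+\beta=\frac54$, $g_1=1$ and $g_2(r)=\log^{3000}(e+r)$. There are $K\in\mathcal K(\alpha,g_2)$, independent of time, and a smooth $v_*$ such that \eqref{sys} has no smooth solution on $[0,1]$ whenever
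\[
\|v_0-v_*\|_{L_\infty}\le1,\qquad\|\theta_0\|_{L_\infty}\le1 .
\]
\end{thm}

The classes $\mathcal K(\alpha,1)$ decrease with $\alpha$, and $\mathcal K(\frac54-\beta,g_2)\subset\mathcal K(\alpha,1)$ if $\alpha+\beta<\frac54$. Hence the two theorems give the following.

\begin{cor}
Let $\alpha\ge0$, $0<\beta\le\frac54$ and $g=1$. All smooth solutions of \eqref{sys} are global, for every time independent smoothing operator of order $\alpha$, if and only if $\alpha+\beta\ge\frac54$.
\end{cor}

\begin{rmk}
The operators that produce blow-up are not convolutions. We do not decide whether blow-up occurs for $K=\Lambda^{-2\alpha}$ below the critical line; we show that no argument using only the order of $K$ can exclude it. We also leave open whether $K$ can be taken independent of time in Theorem \ref{T1}(ii). The exponent $3000$ is not optimized, and by Theorem \ref{T1}(i) it cannot be replaced by $1$.
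\end{rmk}

For regularity we replace the shell recursion of \cite{BMR} by one energy estimate with a weight adapted to $g$, in the spirit of the moduli of continuity in \cite{DKSV}. The temperature is controlled by the flow estimate of Crippa and De Lellis \cite{CDL} and a second use of \eqref{osg}. For blow-up we use the pressure to move almost all the energy of a small ball into a ball of half the size. The plan of a machine that builds a smaller and faster copy of itself is due to Tao \cite{Tao16}; the point here is to realize it with a true transport term. The use of small fast loops to generate a commutator is classical \cite{KJ}.

Section 2 fixes the notation and contains the local theory. Sections 3 and 4 prove the two parts of Theorem \ref{T1}, and Section 5 proves Theorem \ref{T2}. The technical lemmas are collected in Section 6.

\section{Mathematical framework}
Let $\mathbb T=(\R/2\pi\mathbb Z)^3$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and scalar product of $L_2$. The Sobolev spaces of mean zero scalars and of mean zero divergence free fields are $H^s$ and $V^s$, with norm $\|\Lambda^s\cdot\|$. Smooth data belong to all these spaces. A smooth solution is $C^1$ in time with values in all of them. If $\Pi$ is the orthogonal projection onto $V^0$, the first equation of \eqref{sys} reads
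\[
\partial_tv+\Pi(u\cdot\nabla v)+\nu\mathcal Dv=\Pi(\theta e_3).
\]
The $L_q$-norms of $\theta$ are conserved, and $\|v(t)\|\le\|v_0\|+t\|\theta_0\|$. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$.

The functions $g_i:[1,\infty)\to[1,\infty)$ are always continuous and nondecreasing, with $g_i(2r)/g_i(r)\to1$ as $r\to\infty$. Thus, for every $\kappa>0$,
\begin{equation}\label{slow}
g_i(r')\le C_\kappa(r'/r)^\kappa g_i(r),\qquad 1\le r\le r' .
\end{equation}

\begin{definition}\label{defK}
A family $K(t)$, $t\ge0$, of linear operators on $\bigcap_sV^s$ belongs to $\mathcal K(\alpha,g_2)$ if, for every $s\ge0$ and every smooth $w$, the map $t\mapsto K(t)w$ is continuous in $V^s$ and
\[
\|g_2(\Lambda)^{-1}K(t)w\|_{V^{s+2\alpha}}\le C_s\|w\|_{V^s},
\]
with $C_s$ independent of $t$ and $w$.
\end{definition}

For $m\ge0$, let $a_m$ and $d_m$ be the $L_2$-norms of the parts of $v$ and $u$ with frequencies $2^m\le|\xi|<2^{m+1}$. Put $\tilde a_m=a_{m-1}+a_m+a_{m+1}$, with $a_{-1}=0$, and define $\tilde d_m$ likewise. Let $u=Kv$. Split $v$ at frequency $2^m$ and use the definition with $s=0$ and $s=3$. This gives
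\begin{equation}\label{Kd}
d_m\lesssim 2^{-2\alpha m}g_2(2^m)\sum_{l\ge0}\min\{1,2^{3(l-m)}\}\,a_l .
\end{equation}
We denote by $\Delta_j$, $j\ge0$, smooth Littlewood--Paley projections, with symbols supported in $2^{j-1}<|\xi|<2^{j+1}$.

For integers $s\ge3$ we use the {\bf commutator estimate} \cite{KP}
\begin{equation}\label{KP}
|\la\Lambda^s(u\cdot\nabla f),\Lambda^sf\ra|\lesssim\big(\|\nabla u\|_{L_\infty}\|\Lambda^sf\|+\|\Lambda^su\|\,\|\nabla f\|_{L_\infty}\big)\|\Lambda^sf\| .
\end{equation}

\begin{lemma}\label{local}
Let $\alpha\ge0$, $\beta>0$ and $K\in\mathcal K(\alpha,g_2)$. Smooth data give a unique local smooth solution. It can be continued as long as it is bounded in $V^3\times H^3$.
\end{lemma}
\begin{pf}
By \eqref{slow}, $\|u\|_{V^s}\lesssim\|v\|_{V^{s+\kappa}}$ for every $\kappa>0$, while the dissipation controls $\|v\|^2_{V^{s+\beta/2}}$. So \eqref{KP} and Young's inequality show that $X_s=\|v\|_{V^s}^2+\|\theta\|_{H^s}^2$ satisfies $X_s'\le C_s(1+X_3)X_s$. The same holds for the Galerkin approximations, which gives existence and continuation. Uniqueness follows from the $L_2$-estimate for the difference of two solutions, where $\|u_1-u_2\|\lesssim\|v_1-v_2\|_{V^{\beta/2}}$ is absorbed by the dissipation. \qed
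\end{pf}

\section{Regular solutions: global existence}
We prove Theorem \ref{T1}(i). Let $(v,\theta)$ be a smooth solution on $[0,T)$, $T<\infty$. By Lemma \ref{local} it suffices to bound it in $V^3\times H^3$. Put $\epsilon=\beta/4$ and $\kappa=\epsilon/4$.

\medskip\noindent{\bf Step 1: a subcritical bound for $v$.}
For $\lambda>0$, define $\psi$ on $[1,\infty)$ by
\[
r\psi'(r)=\min\Big\{\epsilon\psi(r),\ \frac{\lambda\psi(r)^2}{g(r)}\Big\},\qquad\psi(1)=1 .
\]
Then $\psi$ increases and $\psi(r')\le(r'/r)^\epsilon\psi(r)$ for $r\le r'$.

The ratio $\psi/g$ is unbounded. Otherwise we would have $(1/\psi)'\le-c/(rg)$ for some $c>0$, which contradicts \eqref{osg}. Choose $r_0$ with $\psi(r_0)/g(r_0)$ large. By \eqref{slow}, the function $\psi(r_0)(r/r_0)^\epsilon$ stays above $\epsilon g(r)/\lambda$ for $r\ge r_0$, so it coincides with $\psi$ there. Therefore
\begin{equation}\label{psi}
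c_\lambda r^\epsilon\le\psi(r)\le r^\epsilon,\qquad c_\lambda>0.
\end{equation}

Set $\psi_m=\psi(2^m)$, $\omega_m=\psi_m2^{\beta m}g_1(2^m)^{-1/2}$ and
\[
M=\|\psi(\Lambda)v\|,\qquad D=\la\mathcal Dv,\psi(\Lambda)^2v\ra\simeq\sum_m\omega_m^2a_m^2 .
\]
The constants in the next estimates do not depend on $\lambda$. For $r\le r'$ we have
\[
\psi(r')^2-\psi(r)^2\le2\lambda\psi(r')^3g(r)^{-1}\log(r'/r).
\]
By \eqref{slow}, Lemma \ref{tri} applies to $\varphi=\psi^2$ with $W_m=C\lambda\psi_m^3/g(2^m)$. Since $a_l\le M/\psi_l$, estimate \eqref{Kd} gives $d_l\lesssim2^{-2\alpha l}g_2(2^l)M/\psi_l$. Hence
\[
\sum_{l\le m+1}2^{5l/2}d_l\lesssim2^{2\beta m}g_2(2^m)\frac M{\psi_m},\qquad
\sum_{l\le m}2^{m/2+2l}a_l\lesssim2^{5m/2}\frac M{\psi_m},
\]
and Lemma \ref{tri} yields
\[
|\la u\cdot\nabla v,\psi(\Lambda)^2v\ra|\lesssim\lambda M\sum_m\omega_m^2a_m\Big(\tilde a_m+\frac{2^{2\alpha m}\tilde d_m}{g_2(2^m)}\Big)\lesssim\lambda MD .
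\]
The last inequality follows from \eqref{Kd} and Young's inequality for sequences, because $2^{\beta(m-l)/2}\lesssim\omega_m/\omega_l\lesssim2^{2(m-l)}$ for $l\le m$. Also $\|\psi(\Lambda)^2v\|^2\lesssim D$. We conclude that
\[
\frac d{dt}M^2+\frac{3\nu}2D\le C_1\lambda MD+C_1\|\theta_0\|^2 .
\]
Put $M_0^2=1+\|v_0\|_{V^\epsilon}^2+C_1T\|\theta_0\|^2$ and choose $\lambda=\nu/(2C_1M_0)$. A continuity argument gives $M\le M_0$ on $[0,T)$ and $D\in L^1(0,T)$. By \eqref{psi},
\begin{equation}\label{sub}
v\in L^\infty(0,T;V^\epsilon)\cap L^2(0,T;V^{\sigma}),\qquad\sigma=\beta+\epsilon-\kappa .
\end{equation}
From now on constants may depend on the data and on $T$.

\medskip\noindent{\bf Step 2: Lipschitz bounds for $u$ and $\theta$.}
Let $\nu_j=2^{2\beta j}/g_1(2^j)$ and $\Theta_j(t)=\sup_{t'\le t}\|\Delta_j\theta(t')\|$. Lemma \ref{com}, with $\sigma_2=\sigma$ and $\sigma_1=\sigma+2\alpha-\kappa$, gives
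\[
\frac d{dt}\|\Delta_jv\|+c\nu_j\|\Delta_jv\|\le\Theta_j+C2^{-\epsilon j}\|v\|_{V^\sigma}^2 .
\]
By Duhamel's formula and \eqref{sub}, $\nu_j\|\Delta_jv\|\le C\Theta_j+e_j$, where $e_j\ge0$ and $\int_0^Te_j\,dt\lesssim2^{-\epsilon j}$. Let $\gamma\in\{0,\epsilon\}$. Since $0<2\beta-\gamma<3$, estimate \eqref{Kd} implies
\begin{equation}\label{lip}
\sum_m2^{(\frac52-\gamma)m}d_m\lesssim\sum_l2^{(2\beta-\gamma)l}g_2(2^l)a_l\lesssim\sum_j2^{-\gamma j}g(2^j)\Theta_j+\Phi,
\end{equation}
where $\Phi=\sum_jg(2^j)e_j\in L^1(0,T)$.

Take first $\gamma=\epsilon$. As $\Theta_j\lesssim1$ and $\epsilon<\frac34$, Bernstein's inequality gives $\nabla u\in L^1(0,T;L_4)$. Hence $\Theta_j\lesssim(1+j)^{-2}$ by Lemma \ref{logreg}. Moreover $\Theta_j\lesssim2^{-j}L$, where
\[
L(t)=(2+\|\nabla\theta_0\|_{L_\infty})\exp\int_0^t\|\nabla u\|_{L_\infty}dt'\ \ge\ \sup_{t'\le t}\|\nabla\theta(t')\|_{L_\infty}.
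\]
Now take $\gamma=0$ in \eqref{lip}. Use the first bound on $\Theta_j$ for $2^j\le L$ and the second for $2^j>L$. We obtain $\|\nabla u\|_{L_\infty}\lesssim g(L)+\Phi$, so that
\[
\frac d{dt}\int_1^{L(t)}\frac{dr}{rg(r)}\lesssim1+\Phi(t).
\]
By \eqref{osg}, $L$ is bounded. Thus $\nabla u\in L^1(0,T;L_\infty)$ and $\nabla\theta$ is bounded.

\medskip\noindent{\bf Step 3: conclusion.}
Apply Lemma \ref{tri} with $\varphi(r)=r^6$ and $W_m=C2^{6m}$. By \eqref{sub}, the two inner sums in that lemma are $O(2^{(2\beta-\epsilon+\kappa)m})$ and $O(2^{(5/2-\epsilon)m})$. Since $\|u\|_{V^{s+2\alpha-\kappa}}\lesssim\|v\|_{V^s}$, we get
\[
|\la u\cdot\nabla v,\Lambda^6v\ra|\lesssim\|v\|^2_{V^{3+\beta-3\epsilon/8}} .
\]
The dissipation controls $\|v\|^2_{V^{3+\beta-\epsilon/4}}$. By interpolation it absorbs this term, up to $C\|v\|_{V^3}^2$. For $\theta$ we use \eqref{KP}, the bound on $\nabla\theta$ and $\|u\|_{V^3}\lesssim\|v\|_{V^{3+\kappa}}$. Altogether $X_3'\lesssim(1+\|\nabla u\|_{L_\infty})X_3$, and Gronwall's lemma ends the proof. \qed

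\section{Blow-up: operators depending on time}
We prove Theorem \ref{T1}(ii). Now $\sum_n1/g(2^n)<\infty$. Let $u^0,f^0$ be the fields of Lemma \ref{exact}, with $\|f^0(0)\|=1$. For $n\ge n_0$, with $n_0$ large, put
\[
T_n=\frac{2^{-2\beta n}}{g_2(2^n)},\qquad t_{n_0}=0,\qquad t_{n+1}=t_n+T_n,\qquad T=\lim t_n<\infty .
\]
For $t\in[t_n,t_{n+1}]$, define near the origin of $\mathbb T$
\[
u=\frac{2^{-n}}{T_n}u^0\Big(\frac{t-t_n}{T_n},2^nx\Big),\qquad f=2^{3n/2}f^0\Big(\frac{t-t_n}{T_n},2^nx\Big),
\]
extend these fields by zero, and set $W=\Pi f$. The pieces match at the times $t_n$. Let $v$ be the smooth solution on $[0,T)$ of the linear problem
\[
\partial_tv+\Pi(u\cdot\nabla v)+\nu\mathcal Dv=0,\qquad v(0)=W(0).
\]
It satisfies $\|v\|\le1$.

Near the origin, the kernels of $\Pi$ and of the projection $\Pi_0$ on $\R^3$ differ by a smooth function. So Lemma \ref{exact} gives, on $[t_n,t_{n+1}]$,
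\[
\|\partial_tW+\Pi(u\cdot\nabla W)\|\lesssim\|u\|\,\|f\|_{L_1}\lesssim2^{-4n}/T_n .
\]
By \eqref{slow} we also have $\|\mathcal DW\|\lesssim2^{2\beta n}/g_1(2^n)$. Differentiating $\la v,W\ra$, we find
\[
\la v(t),W(t)\ra\ge1-C\sum_{n\ge n_0}\Big(2^{-4n}+\frac1{g(2^n)}\Big)\ge\frac12 .
\]
Let $S_n$ be the projection onto the frequencies $|\xi|\ge c_02^n$. On $[t_n,t_{n+1}]$ we have $\|W\|\lesssim1$ and $\|(1-S_n)W\|\lesssim c_0^{3/2}$. For small $c_0$ this implies $\|S_nv(t)\|\ge c>0$. In particular $\|v(t)\|_{V^s}\to\infty$ as $t\uparrow T$, for every $s>0$.

Define $K(t)=0$ for $t\ge T$, and
\[
K(t)w=\frac{\la w,S_nv(t)\ra}{\|S_nv(t)\|^2}\,u(t)\qquad\text{for }t\in[t_n,t_{n+1}].
\]
Then $K(t)v(t)=u(t)$, so $(v,0)$ solves \eqref{sys}. We have $1/g_2(r)\lesssim\max\{1,2^n/r\}/g_2(2^n)$. Hence scaling, together with $|\hat u|\lesssim\|u\|_{L_1}$ for $|\xi|\le2^n$, gives
\[
\|g_2(\Lambda)^{-1}u\|_{V^{s+2\alpha}}\le C_s\frac{2^{(s+2\alpha-5/2)n}}{T_ng_2(2^n)}=C_s2^{sn}.
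\]
Therefore $\|g_2(\Lambda)^{-1}K(t)w\|_{V^{s+2\alpha}}\le C_s\|S_nw\|_{V^s}$. This is the bound in Definition \ref{defK}, and it also gives continuity at $t=T$. Continuity at $t_n$ holds because $u$ vanishes near these times. \qed

\section{Blow-up: an operator independent of time}
We prove Theorem \ref{T2}. Here is the mechanism. In each ball $B_n$ of a shrinking sequence, the velocity will consist of a \emph{reservoir}, holding most of the energy, and a weak \emph{tape}. The operator $K$ reads the tape and produces four signals. The first moves the tape. The next two shake the reservoir and the ball $B_{n+1}$, and the pressure then turns the reservoir into a new reservoir and a new tape in $B_{n+1}$. The last signal pushes the new tape to the place where it is read. We follow only linear functionals of $v$ and control the errors by the energy.

Throughout this section $n\ge n_0$, and $n_0$ is large depending on $\beta$ and $\nu$. Implicit constants do not depend on $n$ or $n_0$.

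\medskip\noindent{\bf Wave packets.}
Put
\begin{gather*}
x_n=2^{-n}e_1,\quad\ell_n=n^{-4}2^{-n},\quad B_n=B(x_n,600\ell_n),\quad\mu_n=\tfrac{192}\pi n^{-20},\\
Q_n=n^{68},\quad\delta_n=n^{-500},\quad k_n=\delta_n^{-2},\\
N_n=k_n/\ell_n,\quad\nu_n=\nu N_n^{2\beta},\quad\Gamma_n=n^4\nu_n .
\end{gather*}
The balls are disjoint, and $\Gamma_{n+1}/\Gamma_n\to2^{2\beta}\in(1,5.66)$. In $B_n$ we write $x=x_n+\ell_ny$ and $y=(\sigma,y_3)$, with $\sigma\in\R^2$.

Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi^2=1$. A \emph{profile} is a smooth function $b(\sigma)$ supported in $|\sigma|<550$. It defines a divergence free field supported in $B_n$,
\[
F_n[b]=\sqrt2\,\ell_n^{-3/2}k_n^{-1}\,(\partial_{y_3},0,-\partial_{y_1})\big(b(\sigma)\chi(y_3)\sin k_ny_3\big).
\]
Let $\Sigma_n$ be the projection onto the frequencies $|\xi|\ge N_n/2$. Then
\begin{gather}
\|F_n[b]\cdot e_3\|\lesssim\delta_n^2\|b\|_{H^1},\quad
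\Big|\la F_n[b],F_n[b']\ra-\int bb'\Big|\lesssim\delta_n^2\|b\|_{H^1}\|b'\|_{H^1},\label{F1}\\
\|(1-\Sigma_n)F_n[b]\|+\|(N_n^{-2\beta}\Lambda^{2\beta}-1)F_n[b]\|\lesssim\delta_n^2\|b\|_{H^5}.\label{F2}
\end{gather}
For \eqref{F2}, note that both symbols are bounded in modulus by $2|N_n^{-4}|\xi|^4-1|$, and compute $(N_n^{-4}\Delta^2-1)F_n[b]$ by the Leibniz rule. We also use the norm
\[
\|b\|_*=\sum_{i+j\le6}Q_n^{-j}\|\partial_1^i\partial_2^jb\|_{L_2},
\]
which is uniformly equivalent to the one with $n+1$ in place of $n$.

\medskip\noindent{\bf The operator.}
Let $q$ be a profile supported in the unit disc centred at $(500,0)$, with $\int q^2=1$. The tape is
\[
\tau_n(\sigma)=\gamma_n\chi(\sigma_1)\chi(\sigma_2)(1+\cos Q_n\sigma_2),\qquad\int\tau_n=1,
\]
where $\gamma_n\simeq1$ is a normalizing constant. It is supported in $Z=[0,1]^2$. Put
\[
w_n=q+\tau_n/n,\qquad P_n=F_n[q],\qquad\Psi_n=F_n[w_n].
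\]
Choose smooth divergence free fields $E^1,E^2$ with vanishing third component, supported in $|y|<450$, such that $E^i=e_i$ for $|y|<402$. Set $E_n^i(x)=\ell_nE^i(y)$ and
\[
U_{n,0}=E_n^2,\qquad U_{n,1}=\ell_n^{5/2}P_n,\qquad U_{n,2}=\ell_n^{5/2}\Psi_{n+1},\qquad U_{n,3}=E^1_{n+1}.
\]

Take $\zeta\in C_c^\infty(2,7)$ equal to $1$ on $[3,6]$, and $\zeta_0\in C_c^\infty(-2,102)$ equal to $1$ on $[-1,101]$, both with values in $[0,1]$. The \emph{readers} are the real profiles defined by
\begin{gather*}
r_{n,0}=\zeta(\sigma_1)\zeta_0(\sigma_2),\qquad r_{n,3}=4\zeta(\sigma_1)\chi(\sigma_2-90)^2,\\
r_{n,1}+ir_{n,2}=\partial_2\varrho_n,\qquad\varrho_n=\eta_n\zeta(\sigma_1)\chi(\sigma_2-40)e^{iQ_n\sigma_2},
\end{gather*}
with $\eta_n>0$ chosen below. A tape displaced by $s\in\R^2$ gives the readings
\[
f_j(s)=\int\tau_n(\sigma)r_{n,j}(\sigma+s)\,d\sigma .
\]
We have $0\le f_0\le1$, with $f_0=1$ on $[3,5]\times[-1,100]$, and $f_0=0$ if $s_1\le1$ or $s_2\ge102$. For $s_1\in[3,5]$ the readings depend only on $s_2$. There $f_3\ge0$ is supported in $[89,91]$ and has integral $4$, while $f_1+if_2=X'(s_2)$ with
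\[
X(s_2)=\int\tau_n(\sigma)\varrho_n(\sigma+s)\,d\sigma=\eta_ne^{iQ_ns_2}m_n(s_2).
\]
The function $m_n$ is supported in $[39,41]$. By the Riemann--Lebesgue lemma it converges in $C^1$ to a nonzero limit. So $\operatorname{Im}\int\overline XX'\simeq\eta_n^2Q_n$, and we fix $\eta_n$ by
\begin{equation}\label{area}
\frac{\mu_n}2\operatorname{Im}\int\overline XX'\,ds_2=\frac\pi2 .
\end{equation}
It follows that
\[
\eta_n\simeq n^{-24},\qquad\|r_{n,j}\|_*\lesssim n^{44},\qquad\|r_{n,j}\|_{H^5}\lesssim n^{384},\qquad\|r_{n,j}\|_{H^6}\lesssim n^{452}.
\]

We define the \emph{signals} $c_{n,j}$ and the operator $K$ by
\begin{equation}\label{K}
c_{n,j}=n\Gamma_n\la v,\Sigma_nF_n[r_{n,j}]\ra,\qquad Kv=\sum_{n\ge n_0}\sum_{j=0}^3c_{n,j}U_{n,j},
\end{equation}
and we put $c_{n_0-1,j}=0$. For $s\ge0$,
\[
|c_{n,j}|\le C_sn^{49}N_n^{2\beta-s}\|v\|_{V^s},\qquad\|U_{n,j}\|_{V^{s+2\alpha}}\le C_s\ell_n^{5/2}N_n^{s+2\alpha}.
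\]
On the frequencies $|\xi|\ge2^{n/2}$ we have $g_2\gtrsim n^{3000}$. On the others, Bernstein's inequality and $\|U_{n,j}\|_{L_1}\lesssim\ell_n^4$ gain a factor $2^{-3n/4}$. As $(N_n\ell_n)^{5/2}=n^{2500}$, the $n$-th term of $g_2(\Lambda)^{-1}K$ has norm at most $C_sn^{-451}$ from $V^s$ to $V^{s+2\alpha}$. Hence $K\in\mathcal K(\alpha,g_2)$.

The initial velocity is
\[
v_*=F_{n_0}\big[q+n_0^{-1}\tau_{n_0}(\,\cdot-(4,0))\big].
\]
Assume, for contradiction, that data as in Theorem \ref{T2} give a smooth solution on $[0,1]$. Then $\|v\|+\|\theta\|\lesssim1$ on this interval.

\medskip\noindent{\bf Stages at rest.}
Write $z_n(t;b)=\la v(t),F_n[b]\ra$. By the equation, \eqref{F1} and \eqref{F2},
\begin{equation}\label{z0}
\frac d{dt}z_n(b)+\nu_nz_n(b)=\la v,u\cdot\nabla F_n[b]\ra+O(\nu_n\delta_n^2\|b\|_{H^5}).
\end{equation}
The ball $B_n$ carries four of the fields in \eqref{K}, with coefficients $c_{n,0}$, $c_{n,1}$, $c_{n-1,2}$ and $c_{n-1,3}$. Each has second and first components $O(\ell_n)$ and third component $O(\ell_n/k_n)$, so it satisfies $\|U\cdot\nabla F_n[b]\|\lesssim\|b\|_{H^2}$. If $b$ is supported in $\mathcal O=\{|\sigma|<400\}$, then
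\begin{equation}\label{z1}
\la v,u\cdot\nabla F_n[b]\ra=z_n(c_{n-1,3}\partial_1b+c_{n,0}\partial_2b)+O(|c_{n-1,2}|\,\|b\|_{H^2}),
\end{equation}
and the last term is absent if the support of $b$ avoids $Z$.

We call a signal \emph{quiet} when $|c_{n,j}|\le\delta_n\nu_n$. By \eqref{F2} and $n^{5+452}\delta_n\to0$,
\begin{equation}\label{quiet}
|z_n(r_{n,j})|\lesssim\delta_n^2\|r_{n,j}\|_{H^6}\quad\Longrightarrow\quad|c_{n,j}|\le\tfrac12\delta_n\nu_n .
\end{equation}

\begin{lemma}\label{rest}
Let $m>n_0$ and let $c_{m-1,3}$ be quiet on $[0,t]$. Then, on $[0,t]$, all signals $c_{l,j}$ with $l\ge m$ are quiet, and
\[
|z_m(b)|\lesssim\delta_m^2\|b\|_{H^6}\qquad\text{if }\operatorname{supp}b\subset\mathcal O\setminus Z .
\]
If $c_{m-1,2}$ is also quiet on $[0,t]$, then $|z_m(b)|\lesssim\delta_m\|b\|_{H^5}$ there for every profile $b$.
\end{lemma}
\begin{pf}
At time $0$ we have $|z_m(b)|\lesssim\ell_m^{3/2}\|b\|_{H^1}\lesssim\delta_m^2\|b\|_{H^1}$. Let $[0,t^*]\subset[0,t]$ be the largest interval on which $c_{m,0}$ is quiet. For $b$ supported in $\mathcal O\setminus Z$, equations \eqref{z0} and \eqref{z1} give
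\[
\sup_{[0,t^*]}|z_m(b)|\lesssim\delta_m\sum_{i=1,2}\sup_{[0,t^*]}|z_m(\partial_ib)|+\delta_m^2\|b\|_{H^5}.
\]
Use this twice, and bound $z_m(\partial_i\partial_jb)$ by the energy. We get $|z_m(b)|\lesssim\delta_m^2\|b\|_{H^6}$. The readers are supported in $\mathcal O\setminus Z$, so \eqref{quiet} shows that $t^*=t$ and that all $c_{m,j}$ are quiet. Induction on $l$ gives the claim for $l>m$. The last assertion follows from \eqref{z0}, since all four coefficients in $B_m$ are then quiet. \qed
\end{pf}

\noindent{\bf The induction.}
For $n>n_0$ we shall find a time $t_n$ with
\[
J_n=\Big[t_n,\ t_n+300\sum_{m\ge n}\Gamma_m^{-1}\Big]\subset[0,1],
\]
and a number $A_n$ with $|A_n-1|\le\sum_{m=n_0}^{n-1}m^{-5/4}\le\frac1{100}$, such that:
\begin{itemize}
\item[(a)] $|z_n(t_n;b)-A_n\int w_nb|\le n^{-3}\|b\|_*$ for every profile $b$;
\item[(b)] $c_{n-1,3}$ is quiet on $[0,t_n]$;
\item[(c)] on $J_n$, for all $m<n$, the signals $c_{m,1},c_{m,2}$ are quiet and $|c_{m,0}|+|c_{m,3}|\le m\Gamma_m$;
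\item[(d)] on $J_n$, $|c_{n-1,3}-\dot\Xi|\le n^{-3/2}\Gamma_n$, where $\Xi$ is nondecreasing, equals $0$ up to a time $t^-\ge t_n$, and equals $4$ from a time $t^+$ on, with $t^+\le t^-+12/\Gamma_n$ and $t^+\le t_n+200/\Gamma_n$.
\end{itemize}
Property (a) with $b=q$ gives $\|v(t_n)\|_{L_2(B_n)}\ge\frac12$ for all large $n$. This is impossible for a solution bounded on $[0,1]\times\mathbb T$, so it will prove the theorem.

Assume (a)--(d) for some $n$. We derive them for $n+1$ in four steps and treat the start of the induction at the end. Note that $|J_n|\lesssim1/\Gamma_n$.

\medskip\noindent{\bf Step 1: motion of the tape.}
Define $s(t)$ on $J_n$ by $\dot s=(c_{n-1,3},c_{n,0})$ and $s(t_n)=0$. Suppose that $|s|\le110$ on $[t_n,t]$. For $t'\in[t_n,t]$, the profile
\[
b_{t'}=r_{n,j}(\,\cdot+s(t)-s(t'))
\]
is supported in $\mathcal O$, and its time derivative cancels the transport term in \eqref{z1}. As $c_{n-1,2}$ is quiet, \eqref{z0} gives
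\begin{equation}\label{char}
z_n(t;r_{n,j})=e^{-\nu_n(t-t_n)}z_n(t_n;b_{t_n})+O(\delta_n\|r_{n,j}\|_{H^5}).
\end{equation}
If the support of $b_{t'}$ never meets $Z$, the error is $O(\delta_n^2\|r_{n,j}\|_{H^5})$.

Put $\tilde f_j(s)=nz_n(t_n;r_{n,j}(\cdot+s))$. Then \eqref{char}, \eqref{F2} and (a) yield
\begin{equation}\label{sig}
c_{n,j}=\Gamma_ne^{-\nu_n(t-t_n)}\big(\tilde f_j(s)+O(n^{-100})\big),\qquad\tilde f_j=A_nf_j+O(n^{-2}\|r_{n,j}\|_*).
\end{equation}
The exponential is $1+O(n^{-4})$ on $J_n$. Together with (d), this gives
\[
s_1=\Xi+O(n^{-3/2}),\qquad\dot s_2=\Gamma_n\big(A_nf_0(s)+O(n^{-2})\big).
\]
Before $t^-$ we have $f_0=0$. So $-\frac1{10}\le s_2\le13$ up to time $t^+$. After $t^+$, the coordinate $s_2$ increases with speed between $0.98\,\Gamma_n$ and $1.02\,\Gamma_n$ until it reaches $100$. It cannot fall below $100$ afterwards, and it cannot exceed $103$. In particular $|s|<110$ persists on all of $J_n$.

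Let $t_a$ and $t_{n+1}$ be the times at which $s_2=20$ and $s_2=60$, and let $I=[t_a,t_{n+1}]$. Since $t_{n+1}\le t_n+300/\Gamma_n$, we have $J_{n+1}\subset J_n$.

\medskip\noindent{\bf Step 2: switching on and off.}
For $j=1,2,3$, the reader $r_{n,j}$ is supported in $(2,7)\times(h_j,h_j+1)$, where $h_1=h_2=40$ and $h_3=90$. We claim that $c_{n,j}(t)$ is quiet whenever $t\in J_n$ and $|s_2(t)-h_j|\ge20$.

Suppose that the support of some $b_{t'}$ meets $Z$. Then $s_1(t)-s_1(t')>1$, which forces $t'\le t^+$ and so $|s_2(t')|\le13$. Also $|s_2(t)-s_2(t')-h_j|<1$. Hence $|s_2(t)-h_j|<14$, a contradiction. Therefore \eqref{char} holds with the smaller error. By (b) and Lemma \ref{rest}, its first term is $O(\delta_n^2\|r_{n,j}\|_{H^6})$. The claim follows from \eqref{quiet}.

On $[0,t_n]$ all $c_{n,j}$ are quiet, again by Lemma \ref{rest}. So $c_{n,1}$ and $c_{n,2}$ are quiet on $[0,t_a]$ and on $J_{n+1}$, and $c_{n,3}$ is quiet on $[0,t_{n+1}]$. Moreover $|c_{n,0}|+|c_{n,3}|\lesssim\Gamma_n$ on $J_n$, by \eqref{sig}. This proves (b) and (c) for $n+1$.

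On $J_{n+1}$, \eqref{sig} gives $c_{n,3}=f_3(s)\dot s_2+O(n^{-2}\Gamma_n)$, because $f_0=1$ where $f_3\ne0$. Take as the new $\Xi$ the primitive of $f_3$, evaluated at $s_2(t)$. The new $t^\pm$ are the times at which $s_2=89$ and $s_2=91$. Since $\Gamma_{n+1}\le5.7\,\Gamma_n$, property (d) holds for $n+1$.

\medskip\noindent{\bf Step 3: the oscillating signals.}
On $I$ put
\[
Y=Y_1+iY_2=\int_{t_a}^t(c_{n,1}+ic_{n,2})\,dt',\qquad\tilde X(s)=nz_n(t_n;\varrho_n(\cdot+s)).
\]
Then $\tilde f_1+i\tilde f_2=\partial_2\tilde X$. Along $s(t)$, $t\in I$, property (a) gives
\begin{gather*}
\tilde X=A_nX+O(n^{-2}\eta_n),\qquad\partial_1\tilde X=O(\eta_n),\qquad\partial_2\tilde X=A_nX'+O(n^{-2}\eta_nQ_n),\\
\tilde f_0=A_n+O(n^{-2}),\qquad\nabla\tilde f_0=O(n^{-2}).
\end{gather*}
By \eqref{sig}, $\dot Y=\dot s_2\,\partial_2\tilde X/\tilde f_0+O(n^{-56}\Gamma_n)$. Since $|\dot s_1|\le n^{-3/2}\Gamma_n$ on $I$, we obtain both
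\[
\dot Y=\frac d{dt}\frac{\tilde X(s)}{\tilde f_0(s)}+O(n^{-3/2}\eta_n\Gamma_n)\quad\text{and}\quad\dot Y=\frac d{dt}X(s_2)+O(n^{-2}\eta_nQ_n\Gamma_n).
\]
Integrating the first relation gives $Y=X(s_2)+O(n^{-3/2}\eta_n)$. Define
\[
\vartheta(t)=\frac{\mu_n}2\int_{t_a}^t(Y_1\dot Y_2-Y_2\dot Y_1)\,dt' .
\]
Using \eqref{area}, we conclude that
\begin{equation}\label{Y}
|Y|\lesssim\eta_n,\quad\int_I|\dot Y|\lesssim\eta_nQ_n,\quad\int_I|\dot\vartheta|\lesssim1,\quad\vartheta(t_{n+1})=\frac\pi2+O(n^{-3/2}).
\end{equation}

\medskip\noindent{\bf Step 4: transfer of energy.}
Write $P=P_n$, $\Psi=\Psi_{n+1}$ and $L_j\phi=\Pi(U_{n,j}\cdot\nabla\phi)$ for $j=1,2$. Let $\phi=P$, or $\phi=F_{n+1}[b]$ with $\|b\|_*\le1$. Summing over repeated indices in $\{1,2\}$, set
\[
\tilde\phi=\phi-Y_iL_i\phi+\tfrac12Y_iY_jL_iL_j\phi .
\]
A direct computation gives
\[
\partial_t\tilde\phi+\dot Y_lL_l\tilde\phi=\tfrac12(Y_1\dot Y_2-Y_2\dot Y_1)[L_1,L_2]\phi+\tfrac12\dot Y_lY_iY_jL_lL_iL_j\phi .
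\]
We test the velocity equation with $\tilde\phi$ on $I$. By Lemma \ref{far} and \eqref{Y}, we have $\|\tilde\phi-\phi\|\lesssim\eta_n$, and the cubic term contributes $O(\eta_n^3Q_n)=O(n^{-4})$. Dissipation and buoyancy contribute $O(\nu_n/\Gamma_n)=O(n^{-4})$.

It remains to bound $\int_I|c|\,\|U\cdot\nabla\tilde\phi\|\,dt$ for the other terms $cU$ in \eqref{K}. By Step 2 and Lemma \ref{rest}, $c_{n,3}$ and all signals of later stages are quiet on $I$. We can write $\tilde\phi-\phi=\Pi f$, where $f$ is supported in $\operatorname{supp}P\cup B_{n+1}$ and $\|f\|_{L_1}\lesssim\eta_n\ell_n^{3/2}$. So $|\nabla\tilde\phi|\lesssim\eta_n\ell_n^{3/2}d^{-4}$ at distance $d$ from this set. Each field in $B_m$ has $\|U\|\lesssim\ell_m^{5/2}$. There are four cases.
\begin{itemize}
\item In $B_m$ with $m<n$, we have $d\gtrsim2^{-m}$ and $|c|\le m\Gamma_m\le n\Gamma_n$. The total is $O(n\eta_n\sum_{m<n}2^{-3(n-m)/2})=O(n\eta_n)$.
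\item For $E_n^1$ and $E_n^2$, we have $d\gtrsim\ell_n$ and $|c|\lesssim\Gamma_n$. They contribute $O(\eta_n)$.
\item The other fields in $B_n\cup B_{n+1}$ have quiet coefficients. By Lemma \ref{far} they contribute $O(\delta_nQ_n)$.
\item In $B_m$ with $m>n+1$, we have $d\gtrsim2^{-n}$ and $|c|\le\Gamma_m$. Since $\beta<\frac54$, $\sum_{m>n}\Gamma_m\ell_m^{5/2}\lesssim\Gamma_n\ell_n^{5/2}$. The total is $O(\eta_n)$.
\end{itemize}
All these errors are $O(n^{-4})$. Let $\mathsf x=\la v,P\ra$ and $\mathsf y=\la v,\Psi\ra$. By \eqref{brk}, for $t\in I$,
\begin{equation}\label{rot}
\la v(t)-v(t_a),\phi\ra=\int_{t_a}^t\dot\vartheta\,\big(\la\Psi,\phi\ra\,\mathsf x-\la P,\phi\ra\,\mathsf y\big)\,dt'+O(n^{-4}).
\end{equation}

On $[t_n,t_a]$, only fields with quiet coefficients meet the support of $P$. So (a) and \eqref{z0} give $\mathsf x(t_a)=A_n+O(n^{-3})$. By the last part of Lemma \ref{rest}, $z_{n+1}(t_a;b)=O(\delta_nQ_n^5)=O(n^{-160})$ if $\|b\|_*\lesssim1$. Also $\la P,\Psi\ra=0$, and $\|P\|^2$, $\|\Psi\|^2$ equal $1+O(n^{-2})$. Apply \eqref{rot} to $P$ and to a fixed multiple of $\Psi$. Gronwall's lemma and \eqref{Y} give
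\[
\mathsf x+i\mathsf y=A_ne^{i\vartheta}+O(n^{-2})\qquad\text{on }I .
\]
Define
\[
A_{n+1}=\int_I\dot\vartheta\,\mathsf x\,dt=A_n\sin\vartheta(t_{n+1})+O(n^{-2})=A_n+O(n^{-2}).
\]
Then \eqref{rot} and \eqref{F1} show that
\[
z_{n+1}(t_{n+1};b)=A_{n+1}\int w_{n+1}b+O(n^{-4}\|b\|_*)
\]
for every profile $b$. This is (a) for $n+1$.

\medskip\noindent{\bf The first stage.}
For $n=n_0$, take $t_n=t^\pm=0$, $A_n=1$ and $\Xi\equiv4$; then $J_{n_0}\subset[0,1]$. The tape is already displaced, so we put $s(0)=(4,0)$. In the definitions of $\tilde f_j$ and $\tilde X$ we translate by $s-s(0)$ instead of $s$. By \eqref{F1} and the assumption on $v_0$, property (a) holds with the displaced tape, so \eqref{sig} is unchanged. The signals $c_{n_0-1,j}$ vanish, so \eqref{char} always holds with the smaller error. In Step 2, the profile $b_0$ avoids the displaced tape when $|s_2(t)-h_j|\ge20$, and then $z_n(0;b_0)=O(\ell_n^{3/2}\|r_{n,j}\|_{H^1})$. The rest of Steps 1--4 applies as written and gives (a)--(d) for $n_0+1$. Theorem \ref{T2} is proved. \qed

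\section{Auxiliary results}
The first three lemmas were used in Section 3, the fourth in Section 4 and the last in Section 5.

\begin{lemma}\label{tri}
Let $\varphi$ be nondecreasing on $[1,\infty)$, and suppose that
\[
\varphi(r')-\varphi(r)\le W_m\frac{r'-r}{r'}\Big(\frac{r'}r\Big)^{1/2}\qquad\text{for }1\le r\le r',\quad2^m\le r'<2^{m+1}.
\]
Then, for smooth divergence free $u,v$ with zero mean,
\[
|\la u\cdot\nabla v,\varphi(\Lambda)v\ra|\le C\sum_mW_ma_m\Big(\tilde a_m\sum_{l\le m+1}2^{5l/2}d_l+\tilde d_m\sum_{l\le m}2^{m/2+2l}a_l\Big),
\]
with an absolute constant $C$.
\end{lemma}
\begin{pf}
The left side equals $\frac12|\la[\varphi(\Lambda),u\cdot\nabla]v,v\ra|$. Put $h=\xi'-\xi$. Since $\hat u(h)\cdot\xi=\hat u(h)\cdot\xi'$, symmetry bounds it by
\[
C\sum_{|\xi|\le|\xi'|}|\hat u(h)|\,|\hat v(\xi)|\,|\hat v(\xi')|\;|\xi|\big(\varphi(|\xi'|)-\varphi(|\xi|)\big).
\]
Let $\xi'$ lie in the $m$-th shell. If $|\xi|\ge|\xi'|/2$, the last factor is at most $CW_m|h|$, and $|h|<2^{m+2}$. If $|\xi|<|\xi'|/2$, it is at most $W_m|\xi|^{1/2}|\xi'|^{1/2}$, and $h$ lies in one of the shells $m-1$, $m$, $m+1$. Apply Young's inequality, with the $\ell^1$-norm on $\hat u$ in the first case and on $\hat v(\xi)$ in the second. On the $l$-th shell the $\ell^1$-norm is at most $C2^{3l/2}$ times the $\ell^2$-norm, which gives the two terms. \qed
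\end{pf}

\begin{lemma}\label{com}
If $0<\sigma_1,\sigma_2<\frac52$, then
\[
\|[\Delta_j,u\cdot\nabla]v\|\lesssim2^{j(\frac52-\sigma_1-\sigma_2)}\|u\|_{V^{\sigma_1}}\|v\|_{V^{\sigma_2}}.
\]
\end{lemma}
\begin{pf}
Write $u=u'+u''$ and $v=v'+v''$, where $u'$ has frequencies below $2^{j-2}$ and $v'$ has frequencies below $2^{j+1}$. For $u'$, only frequencies $|\xi|\simeq2^j$ of $v$ contribute. The mean value theorem for the symbol then gives the bound $C\|\widehat{\nabla u'}\|_{\ell^1}2^{-j\sigma_2}\|v\|_{V^{\sigma_2}}$. The pair $(u'',v')$ contributes at most $C\|u''\|\,\|\widehat{\nabla v'}\|_{\ell^1}$. The pair $(u'',v'')$ contributes $\|\Delta_j\nabla\cdot(u''\otimes v'')\|\lesssim2^{5j/2}\|u''\|\,\|v''\|$. By the Cauchy--Schwarz inequality each bound has the required size. \qed
\end{pf}

The next lemma follows the argument of \cite{CDL}; see \cite{BN} for sharp results of this kind.

\begin{lemma}\label{logreg}
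Let $\theta$ be transported by a smooth divergence free field $u$ with $\int_0^t\|\nabla u\|_{L_4}dt'\le M$. Then $\|\Delta_j\theta(t)\|\le C(1+j)^{-2}$, where $C$ depends only on $M$ and $\|\theta_0\|_{C^1}$.
\end{lemma}
\begin{pf}
Let $X$ be the flow from time $t$ back to time $0$, so that $\theta(t)=\theta_0\circ X$. With $\mathcal M$ the maximal operator, we have
\[
|u(x)-u(y)|\le C\operatorname{dist}(x,y)\big(\mathcal M\nabla u(x)+\mathcal M\nabla u(y)\big).
\]
Integrate along two trajectories. Since the flow preserves measure, we get, for $|h|<\frac12$,
\[
\log\frac{\operatorname{dist}(X(x+h),X(x))}{|h|}\le G(x)+G(x+h),\qquad\|G\|_{L_4}\le CM .
\]
So the distance is at most $|h|^{1/2}$ outside a set of measure $C|\log|h||^{-4}$. Hence $\|\theta(t,\cdot+h)-\theta(t)\|\le C|\log|h||^{-2}$. Integrating against the kernel of $\Delta_j$, which has mean zero, gives the claim. \qed
\end{pf}

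In the next proof we use the usual five-dimensional form of axisymmetric equations. System \eqref{wh} is a version, with prescribed rotation, of the model of Hou and Lei \cite{HL}. Equations \eqref{schr} form a Schr\"odinger system; see \cite{Be}.

\begin{lemma}\label{exact}
Let $\Pi_0$ be the Leray projection on $\R^3$. There are smooth vector fields $u^0,f^0$ on $[0,1]\times\R^3$, supported in $|x|\le9$, such that
\[
\nabla\cdot u^0=0,\qquad\partial_tf^0+u^0\cdot\nabla\Pi_0f^0=0,\qquad f^0(1,x)=2^{3/2}f^0(0,2x).
\]
Moreover $f^0(0)$ is nonzero and divergence free, and $u^0$ vanishes for $t$ near $0$ and $1$.
\end{lemma}
\begin{pf}
Let $x_h=(x_1,x_2,0)$, $x^\perp=(-x_2,x_1,0)$ and $r=|x_h|$. We look for
\[
u^0=\Omega x^\perp,\qquad f^0=wx^\perp+hx_h,
\]
where $\Omega,w,h$ are smooth compactly supported functions of $(r^2,x_3)$. We also regard them as functions of $X\in\R^4\times\R$, radial in the first four variables.

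Write $hx_h=\nabla_hH$, where $\nabla_h$ is the horizontal gradient and $H$ has compact support. The horizontal part of $\Pi_0(hx_h)$ is $\nabla_h\partial_3^2\Delta^{-1}H$. Since $r^{-1}\partial_r$ intertwines the Laplacians of $\R^3$ and $\R^5$, this equals $(Rh)x_h$ with $R=\partial_3^2\Delta_{\R^5}^{-1}$. The field $wx^\perp$ is divergence free, and $x^\perp\cdot\nabla W=e_3\times W$ for every axisymmetric field $W$. So our equation becomes
\begin{equation}\label{wh}
\partial_tw=-\Omega Rh,\qquad\partial_th=\Omega w .
\end{equation}

Off the support of $h$ we have $Rh=-\mathcal G*h$, where $\mathcal G=c(5x_3^2-|X|^2)|X|^{-7}$ with $c>0$. Let $\mathcal B_1\subset\R^5$ be the closed unit ball centred at the point $x_3=8$ of the axis, and let $\mathcal B_2=\frac12\mathcal B_1$. Then $\mathcal G>0$ on $\mathcal B_1-\mathcal B_2$. Take a smooth bump $O_1$, radial about that point and supported inside $\mathcal B_1$, with $\int_{\R^5}O_1^2=1$. Put $O_2=2^{5/2}O_1(2\,\cdot)$.

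We claim that there are smooth positive axisymmetric functions $m_i$ on $\mathcal B_i$ with
\begin{equation}\label{schr}
m_1\,\mathcal G*(m_2O_2^2)=1\ \text{ on }\mathcal B_1,\qquad m_2\,\mathcal G*(m_1O_1^2)=1\ \text{ on }\mathcal B_2 .
\end{equation}
Given a continuous axisymmetric $m_2\ge0$ with $\int m_2O_2^2=1$, define $m_1$ by the first equation and then $m_2'$ by the second. The map $m_2\mapsto m_2'/\int m_2'O_2^2$ is continuous and has precompact range. By Schauder's theorem, $m_2'=\lambda m_2$ for some $m_2$ and some $\lambda>0$. Integrating the two equations against $O_1^2$ and $O_2^2$ gives $\lambda=1$, because $\mathcal G$ is even. Smoothness follows from \eqref{schr}.

Put $\gamma_i=m_iR(m_iO_i^2)$ on $\mathcal B_i$, and let $M\ge1$ bound both $|\gamma_i|$. For a path $(y_1,y_2)(t)$ starting at the origin, let
\[
\dot a_1=2y_2\dot y_1,\qquad\dot a_2=2y_1\dot y_2,\qquad(a_1,a_2)(0)=(1,0).
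\]
On $\mathcal B_i$ define
\[
h=y_im_iO_i^2,\qquad w=O_i\sqrt{a_i-y_i^2\gamma_i},\qquad\Omega=\frac{\dot y_im_iO_i}{\sqrt{a_i-y_i^2\gamma_i}},
\]
and set these functions equal to zero elsewhere. By \eqref{schr}, $m_1Rh=y_1\gamma_1-y_2$ on $\mathcal B_1$, and symmetrically on $\mathcal B_2$. So \eqref{wh} holds as long as $a_i>My_i^2$. It remains to reach $y=0$, $(a_1,a_2)=(0,1)$.

One counterclockwise loop around the rectangle $[0,p]\times[0,q]$, starting at the origin, transfers $2pq$ from $a_1$ to $a_2$. Begin with $p=1/(4M)$ and $q=p/M$. Then $a_1>My_1^2$ throughout the loop. On the first side $y_2=a_2=0$, and we take $w=\Omega=0$ on $\mathcal B_2$. On the second side $a_2=2py_2$. Writing $y_2=\tau^2$, we get on $\mathcal B_2$ the smooth functions
\[
w=\tau O_2\sqrt{2p-\tau^2\gamma_2},\qquad\Omega=\frac{2\dot\tau\,m_2O_2}{\sqrt{2p-\tau^2\gamma_2}} .
\]
On the other two sides $a_2=2pq>Mq^2$.

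Next, finitely many small squares lead from $(a_1,a_2)=(1-2pq,2pq)$ to $(2pq,1-2pq)$, with $a_i\ge2pq>My_i^2$ all along. Finally we use the rectangle $[0,q]\times[0,p]$. This loop is the first one reversed in time, with the indices exchanged, and it ends at $(0,1)$. We parametrize every side smoothly, with a parameter that is constant near both ends. Then $f^0(0)=O_1x^\perp$ and $f^0(1)=O_2x^\perp$, as required. \qed
\end{pf}

\begin{lemma}\label{far}
With the notation of Step 4 in Section 5, let $\phi'$ be any of $\phi$, $L_i\phi$, $L_iL_j\phi$. Then
\[
\|\phi'\|+\|U_{n,1}\cdot\nabla\phi'\|+\|U_{n,2}\cdot\nabla\phi'\|+N_n^{-2\beta}\|\Lambda^{2\beta}\phi'\|\lesssim1,
\]
and $\|U\cdot\nabla\phi'\|\lesssim Q_n$ for every field $U$ in \eqref{K} supported in $B_n\cup B_{n+1}$. Moreover
\begin{equation}\label{brk}
\big\|[L_1,L_2]\phi-\mu_n\big(\la\Psi,\phi\ra P-\la P,\phi\ra\Psi\big)\big\|\lesssim n^{-4}\mu_n .
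\end{equation}
\end{lemma}
\begin{pf}
Let $\mathcal Z=\ell_n(\partial_1,Q_n^{-1}\partial_2,k_n^{-1}\partial_3)$ and $|\phi|_m=\sum_{|\gamma|\le m}\|\mathcal Z^\gamma\phi\|$. Then $|\phi|_5\lesssim1$. For $j=1,2$ we have $U_{n,j}\cdot\nabla=a\mathcal Z_1+a'\mathcal Z_3$, where $a$ and $a'$ are bounded together with their $\mathcal Z$-derivatives. Since $\Pi$ commutes with $\mathcal Z$, it follows that $|\phi'|_3\lesssim1$. For the other fields, $U\cdot\nabla$ is a combination of $\mathcal Z_1$, $Q_n\mathcal Z_2$ and $\mathcal Z_3$ with bounded coefficients. This proves the first two estimates, because $2\beta\le3$.

To prove \eqref{brk}, let $G$ be the Green function of $-\Delta$ on $\mathbb T$. Near the origin, $G-(4\pi|x|)^{-1}$ is smooth. Take $\phi=P$, so that $L_2\phi=0$. Write $U=U_{n,1}$ and $U'=U_{n,2}$, with components $U_i$ and $U'_l$. On $B_{n+1}$ we have $L_1\phi=\nabla\partial_i\partial_jG*(U_i\phi_j)$, and hence
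\[
U'\cdot\nabla L_1\phi(x)=U'_l(x)\int\nabla\partial_l\partial_i\partial_jG(x-x')\,U_i(x')\phi_j(x')\,dx' .
\]
Let $\rho=|x_n-x_{n+1}|=2^{-n-1}$. Replace the kernel by the corresponding derivative of $(4\pi|x|)^{-1}$ at the point $x_{n+1}-x_n$. The error in $L_2$ is
\[
O\big((\ell_n\rho^{-6}+1)\|U\|\,\|U'\|\,\|\phi\|\big)=O(n^{-4}\mu_n).
\]
The second components of $U$, $U'$ and $\phi$ vanish, and the third ones are smaller by a factor $k_n^{-1}$. So, up to $O(\mu_n/k_n)$, only $l=i=j=1$ remains. At the points $\pm\rho e_1$,
\[
\nabla\partial_1^3(4\pi|x|)^{-1}=\frac6{\pi\rho^5}\,e_1,\qquad\text{and}\qquad\frac{6\ell_n^5}{\pi\rho^5}=\mu_n .
\]
Therefore $L_2L_1\phi=\mu_n\la P,\phi\ra\Psi+O(n^{-4}\mu_n)$, which is \eqref{brk} for $\phi=P$. If $\phi=F_{n+1}[b]$, then $L_1\phi=0$. The same computation with the two balls exchanged gives $L_1L_2\phi=\mu_n\la\Psi,\phi\ra P+O(n^{-4}\mu_n)$. \qed
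\end{pf}

\end{document}
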